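\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GF}{\operatorname{GF}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}

\title{A short proof of the chain theorem for\\ sequentially $3$-rank-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Oum proved that a sequentially $3$-rank-connected graph on $n\geq 13$ vertices has a sequentially $3$-rank-connected vertex-minor on $n-1$ vertices. We give a short proof that uses only linear algebra over the binary field and works for all $n\geq 12$. The main new observation is that if the graph is $3$-rank-connected, then the vertex to be removed can be prescribed.
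\end{abstract}

\section{Introduction}\label{sec:intro}

A chain theorem says that a well-connected structure can be made slightly smaller without losing its connectivity. The first example is due to Tutte~\cite{Tutte1961}: apart from the wheels, each simple $3$-connected graph has an edge whose deletion or contraction leaves it simple and $3$-connected. This paper concerns a chain theorem for vertex-minors.

Let $G$ be a graph with vertex set $V$. We write $G*v$ for the result of \emph{local complementation} at $v$, which reverses the adjacency of every two neighbors of $v$. The \emph{vertex-minors} of $G$ are the graphs that arise from $G$ by repeatedly complementing locally and deleting vertices. The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V$ is the rank over $\GF(2)$ of the $X\times(V-X)$ submatrix of the adjacency matrix. We call $G$ \emph{prime} if $\rho_G(X)\geq 2$ whenever $2\leq |X|\leq |V|-2$. The analog of Tutte's theorem for prime graphs was found by Bouchet and strengthened by Allys~\cite{Allys1994} and by Kim and Oum~\cite{KimOum}.

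\begin{theorem}[Bouchet~\cite{BouchetPrime}]\label{thm:bouchet}
A prime graph on $n\geq 6$ vertices has a prime vertex-minor on $n-1$ vertices.
\end{theorem}

A set $X\subseteq V$ is \emph{sequential} in $G$ if it can be ordered so that every initial segment has cut-rank at most $2$. A prime graph is \emph{sequentially $3$-rank-connected} if every partition $(X,Y)$ of its vertex set with $\rho_G(X)\leq 2$ has a sequential side. Lee and Oum~\cite[Theorem 1.2]{LeeOum} proved the following theorem for $n\geq 13$. We give a much shorter proof, which also covers $n=12$.

\begin{theorem}\label{thm:main}
A sequentially $3$-rank-connected graph on $n\geq 12$ vertices has a sequentially $3$-rank-connected vertex-minor on $n-1$ vertices.
\end{theorem}

The model for this result is a theorem of Geelen and Whittle~\cite{GW2001}, by which a sequentially $4$-connected matroid other than a wheel or a whirl has a sequentially $4$-connected single-element deletion or contraction. Recently Geelen~\cite{Geelen2025} showed that any prescribed vertex of a graph can be removed by a vertex-minor operation that splits no tangle. That statement is close in spirit to Proposition~\ref{prop:3rank} below, but it does not rule out non-sequential $4$-element sets of cut-rank $2$, which are the main difficulty here.

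Here is an outline of the proof. We keep the three cases of Lee and Oum: the graph is $3$-rank-connected, or it is only internally $3$-rank-connected, or it has a sequential set of size $4$. We treat them in Bouchet's isotropic systems~\cite{BouchetIso,BouchetGraphic,BouchetConn}, where the three ways to remove a vertex play symmetric roles and where orthogonality is available alongside submodularity. In the first case, Lee and Oum search through the minors at several vertices for a special configuration of $4$-element sets. We show instead that the three minors at any one vertex cannot all fail. A simpler form of the same argument settles the third case, with no need for Theorem~\ref{thm:bouchet} or for Oum's result on fully closed sets~\cite[Proposition 3.1]{Oum2020}. In the second case we compare the same three partitions as Lee and Oum do, and we replace their case analysis by the observation that a certain triple intersection is never empty. The proof is self-contained; the few known facts that it needs are proved again and credited where they appear.

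Section~\ref{sec:prelim} sets up the linear algebra, and Section~\ref{sec:seq} describes the partitions that prevent a minor from being sequentially $3$-rank-connected. Sections~\ref{sec:3rank} and~\ref{sec:internal} handle the first two cases. Section~\ref{sec:final} handles the third and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Let $G$ be a graph with vertex set $V$ and adjacency matrix $A$ over $\GF(2)$. We write $\rho$ for $\rho_G$, and $X+v$ and $X-v$ for $X\cup\{v\}$ and $X-\{v\}$. Note that $\rho(X)=\rho(V-X)$. The two parts of a partition are its \emph{sides}; they may be empty.

\paragraph{Isotropic systems}
Let $K=\GF(2)^2$, with the bilinear form $\langle(b,c),(b',c')\rangle=bc'+cb'$. Thus $\langle\alpha,\beta\rangle=1$ exactly when $\alpha$ and $\beta$ are distinct and nonzero. The three nonzero elements of $K$ sum to zero. For $\xi\in\GF(2)^V$, define $\bu_\xi\in K^V$ by $\bu_\xi(v)=(\xi_v,(A\xi)_v)$. These vectors form a subspace $L=L_G$ of $K^V$, the \emph{isotropic system} of $G$. Since $A$ is symmetric, any two vectors $\bu,\bu'\in L$ are \emph{orthogonal}:
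\begin{equation}\label{eq:orth}
\sum_{v\in V}\langle \bu(v),\bu'(v)\rangle=0.
\end{equation}
Let $L(X)$ be the space of vectors in $L$ that vanish outside $X$. We have $\bu_\xi\in L(X)$ if and only if both $\xi$ and $A\xi$ vanish outside $X$, so
\begin{equation}\label{eq:dim}
\dim L(X)=|X|-\rho(X).
\end{equation}
For disjoint $X,T\subseteq V$, let $\sigma_T(X)\subseteq K^T$ be the space of restrictions to $T$ of the vectors in $L(X\cup T)$. Clearly $\sigma_T(X')\subseteq\sigma_T(X)$ if $X'\subseteq X$. The kernel of the restriction map is $L(X)$, so
\begin{equation}\label{eq:sigma}
\dim\sigma_T(X)=|T|+\rho(X)-\rho(X\cup T).
\end{equation}
If $T=\{v\}$, then we write $\sigma_v(X)$ and regard it as a subspace of $K$. We say that $X$ \emph{absorbs} a vertex $v\notin X$ if some vector in $L(X+v)$ is nonzero at $v$. By~\eqref{eq:sigma}, this is equivalent to $\rho(X+v)\leq\rho(X)$. If $X$ absorbs $v$, then so does every superset of $X$ that avoids $v$.

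\paragraph{Vertex-minors}
The three ways to remove a vertex correspond to the three nonzero elements of $K$. The next lemma is known; see Bouchet~\cite{BouchetGraphic} and Allys~\cite[Proposition 3.2]{Allys1994}.

\begin{lemma}\label{lem:minor}
Let $v$ be a non-isolated vertex of $G$ and let $\alpha\in K-\{0\}$. Then $G$ has a vertex-minor $H=G_{v,\alpha}$ with vertex set $V-v$ such that, for all $X\subseteq V-v$,
\[
\rho_H(X)=
\begin{cases}
\rho(X)-1 & \text{if $\alpha\in\sigma_v(X)$,}\\
\rho(X) & \text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
For $\alpha=(0,1)$, take $H=G\setminus v$. The vectors in $L(X+v)$ with value $0$ or $\alpha$ at $v$ are the $\bu_\xi$ such that $\xi$ vanishes outside $X$ and $A\xi$ vanishes outside $X+v$. They form a space of dimension $|X|-\rho_H(X)$. It contains $L(X)$, with codimension $1$ if $\alpha\in\sigma_v(X)$ and codimension $0$ otherwise. Now apply~\eqref{eq:dim}.

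For a vertex $t$ with unit vector $e_t$, put $a=Ae_t$. The adjacency matrix of $G*t$ is $A'=A+aa^{\top}+\diag(a)$, and $A'(\xi+(A\xi)_te_t)=A\xi+\diag(a)\xi$. Hence $L_{G*t}$ is obtained from $L_G$ by exchanging the values $(0,1)$ and $(1,1)$ at $t$, and the values $(1,0)$ and $(1,1)$ at each neighbor of $t$. In particular, $\rho_{G*t}=\rho$ by~\eqref{eq:dim}. So we may take $H=G*v\setminus v$ for $\alpha=(1,1)$, and $H=G*t*v\setminus v$ with $t$ a neighbor of $v$ for $\alpha=(1,0)$.
\end{proof}

Applying the lemma to whichever of $X$ and $V-X$ avoids $v$, we see that
\begin{equation}\label{eq:mono}
\rho_H(X-v)\leq\rho(X)\quad\text{for all $X\subseteq V$.}
\end{equation}

\paragraph{Cut-rank function and rank-connectivity}
A prime graph is \emph{$3$-rank-connected} if every partition $(X,Y)$ of $V$ with $\rho(X)\leq 2$ has a side of size at most $2$. It is \emph{internally $3$-rank-connected} if every such partition has a side of size at most $3$. We need just one inequality. For $T=\emptyset$ it is the submodularity of $\rho$.

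\begin{lemma}\label{lem:ineq}
Let $T\subseteq V$, and let $(X,Y)$ and $(X',Y')$ be partitions of $V-T$. Then
\[
\rho((X\cap X')\cup T)+\rho((Y\cap Y')\cup T)\leq\rho(X\cup T)+\rho(X'\cup T)+\dim(\sigma_T(X)+\sigma_T(X'))-|T|.
\]
\end{lemma}
\begin{proof}
Let $W=L(X\cup T)+L(X'\cup T)$. Restriction to $T$ maps $W$ onto $\sigma_T(X)+\sigma_T(X')$, and its kernel lies in $L(X\cup X')$. Hence
\begin{align*}
\dim L(X\cup T)+\dim L(X'\cup T)-\dim L((X\cap X')\cup T)&=\dim W\\
&\leq\dim L(X\cup X')+\dim(\sigma_T(X)+\sigma_T(X')).
\end{align*}
Substitute~\eqref{eq:dim} and use $\rho(X\cup X')=\rho((Y\cap Y')\cup T)$.
\end{proof}

\section{Sequentially $3$-rank-connected graphs}\label{sec:seq}

\emph{For the rest of the paper, $G$ is sequentially $3$-rank-connected and $|V|\geq 12$.} Being prime, $G$ has no isolated vertex, so all the minors $G_{v,\alpha}$ are defined.

A \emph{triangle} is a $3$-element set $T\subseteq V$ with $\rho(T)=2$; it need not be a clique. By~\eqref{eq:dim}, the space $L(T)$ has exactly one nonzero vector. This vector is nonzero at all three vertices of $T$, because $2$-element sets have cut-rank $2$. So any two vertices of a triangle absorb the third.

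Let $H=G_{v,\alpha}$. A partition $(X,Y)$ of $V-v$ is
\begin{itemize}
\item a \emph{$1$-obstruction} for $(v,\alpha)$ if $|X|,|Y|\geq 2$ and $\rho_H(X)\leq 1$;
\item a \emph{$2$-obstruction} for $(v,\alpha)$ if $H$ is prime, $\rho_H(X)\leq 2$, and neither side is sequential in $H$.
\end{itemize}
Thus $H$ is sequentially $3$-rank-connected if and only if $(v,\alpha)$ has no obstruction of either kind. The lemmas of this section let us work with obstructions entirely within $G$.

\begin{lemma}\label{lem:obs}
If $(X,Y)$ is a $k$-obstruction for $(v,\alpha)$, then $|X|,|Y|\geq 2k$,
\[
\rho(X)=\rho(X+v)=\rho(Y)=\rho(Y+v)=k+1,\quad\text{and}\quad\sigma_v(X)=\sigma_v(Y)=\{0,\alpha\}.
\]
\end{lemma}
\begin{proof}
The bound on the sizes holds because a set of size at most $3$ and cut-rank at most $2$ is sequential. We claim that $\rho(X)>k$. For $k=1$ this holds as $G$ is prime. If $k=2$ and $\rho(X)\leq 2$, then $X$ or $Y+v$ is sequential in $G$. By~\eqref{eq:mono}, $X$ or $Y$ is then sequential in $G_{v,\alpha}$, a contradiction. Likewise $\rho(Y)>k$. By Lemma~\ref{lem:minor}, $\rho(X)=\rho(Y)=k+1$ and $\alpha$ lies in both $\sigma_v(X)$ and $\sigma_v(Y)$. Finally, $\rho(X+v)=\rho(Y)$ and $\rho(Y+v)=\rho(X)$, so both spaces have dimension $1$ by~\eqref{eq:sigma}.
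\end{proof}

The next lemma allows us to \emph{move} an absorbed vertex from one side to the other. Its uncrossing step is that of~\cite[Lemma 3.1]{LeeOum}.

\begin{lemma}\label{lem:move}
Let $(X,Y)$ be a $k$-obstruction for $(v,\alpha)$ with $|Y|\geq 3$. If $X$ absorbs $y\in Y$, then $(X+y,Y-y)$ is also a $k$-obstruction for $(v,\alpha)$.
\end{lemma}
\begin{proof}
Let $H=G_{v,\alpha}$. We have $\rho(X+y)\leq k+1$ and $\alpha\in\sigma_v(X+y)$, so $\rho_H(X+y)\leq k$. This suffices for $k=1$, so let $k=2$. If $Y-y$ were sequential in $H$, then appending $y$ would show that $Y$ is too. Suppose that $X+y$ is sequential in $H$, and let $I$ be an initial segment of an ordering that shows this. The set $I\cup X$ is $X$ or $X+y$, so $\rho_H(I\cup X)\geq 2$ as $H$ is prime. By submodularity,
\[
\rho_H(I\cap X)\leq\rho_H(I)+\rho_H(X)-\rho_H(I\cup X)\leq 2.
\]
So $X$ is sequential in $H$, a contradiction.
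\end{proof}

\begin{lemma}\label{lem:onto}
Let $(X,Y)$ be a $2$-obstruction for $(v,\alpha)$ and let $x\in X$. If $(X-x,Y+x)$ is not a $2$-obstruction for $(v,\alpha)$, then the vectors in $L(X+v)$ take all four values at $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:move}, $Y$ does not absorb $x$. Hence $\rho(X+v-x)=\rho(Y+x)\geq 4$, whereas $\rho(X+v)=3$. By~\eqref{eq:sigma}, $\sigma_x(X+v-x)=K$.
\end{proof}

The \emph{corners} of two partitions $(X,Y)$ and $(X',Y')$ come in two \emph{opposite} pairs, namely $X\cap X'$, $Y\cap Y'$ and $X\cap Y'$, $Y\cap X'$. The following argument is standard. The inequality in it is due to Oum~\cite[Lemma 4.4]{Oum2005}; compare also~\cite[Proposition 2.6]{Oum2020} and~\cite[Lemma 4.4]{LeeOum}.

\begin{lemma}\label{lem:corner}
Let $(X,Y)$ and $(X',Y')$ be $k$-obstructions for $(v,\alpha)$ and $(v,\alpha')$ respectively, where $\alpha\neq\alpha'$. If $k=2$, assume that $G$ is $3$-rank-connected. Then every corner has size at least $k$, and one of $X,Y,X',Y'$ has size exactly $2k$.
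\end{lemma}
\begin{proof}
By Lemma~\ref{lem:obs}, every corner $Z$ has $\sigma_v(Z)=\{0\}$, and so $\rho(Z+v)=\rho(Z)+1$. For opposite corners $Z$ and $Z'$, Lemma~\ref{lem:ineq} with $T=\{v\}$ therefore gives $\rho(Z)+\rho(Z')\leq 2k+1$. Thus one of them has cut-rank at most $k$. Its complement in $V$ has size more than $2k$, so it has size at most $k$.

All four sides have size at least $2k$. If some corner had size less than $k$, then both corners of the other opposite pair would have size more than $k$, which we have just excluded. So all corners have size at least $k$, and each opposite pair contains one of size exactly $k$. The union of two such corners, one from each pair, is a side.
\end{proof}

\section{Treating $3$-rank-connected graphs}\label{sec:3rank}

In a $3$-rank-connected graph, every vertex can be removed.

\begin{proposition}\label{prop:3rank}
If $G$ is $3$-rank-connected, then for every $v\in V$ there is $\alpha\in K-\{0\}$ such that $G_{v,\alpha}$ is sequentially $3$-rank-connected.
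\end{proposition}
\begin{proof}
Suppose not. Let $\alpha_1,\alpha_2,\alpha_3$ be the nonzero elements of $K$, and let $(X_i,Y_i)$ be an obstruction for $(v,\alpha_i)$. These are $2$-obstructions, since a $1$-obstruction $(X,Y)$ with $|X|\leq|Y|$ would have $\rho(X+v)=2$ and $|X+v|,|Y|\geq 3$. By Lemma~\ref{lem:corner}, at least two of them have a side of size $4$, so we may assume that $|X_1|=|X_2|=4$. By the same lemma, each of $X_1$ and $X_2$ has two vertices in $X_3$ and two in $Y_3$, and $X_1\cap X_2$ consists of two vertices $p$ and $q$.

For $i\in\{1,2\}$, the space $W_i=L(X_i+v)$ has dimension $5-3=2$. No $2$-obstruction has a side of size $3$, so Lemma~\ref{lem:onto} shows that
\begin{equation}\label{eq:iso}
\text{evaluation at $x$ is an isomorphism $W_i\to K$ for every $x\in X_i$.}
\end{equation}

Suppose first that $p$ and $q$ are on the same side of $(X_3,Y_3)$, say in $X_3$. Then the other vertices of $X_1\cup X_2$ are in $Y_3$. Two vectors in $W_i$ have value $\alpha_i$ at $v$, and by~\eqref{eq:iso} they take two of the three nonzero values at $p$. So we can choose $\bu_1\in W_1$ and $\bu_2\in W_2$ with $\bu_i(v)=\alpha_i$ and $\bu_1(p)=\bu_2(p)$. In~\eqref{eq:orth} for these two vectors, only $v$ and $q$ can contribute, and $v$ contributes $1$. Hence $\bu_1(q)\neq\bu_2(q)$. Take $\bu_3\in L(Y_3+v)$ with $\bu_3(v)=\alpha_3$. Then $\bu_1+\bu_2+\bu_3$ vanishes at $v$ and $p$, so it lies in $L(Y_3+q)$, and it is nonzero at $q$. Thus $Y_3$ absorbs $q$, and $(X_3-q,Y_3+q)$ is a $2$-obstruction for $(v,\alpha_3)$ by Lemma~\ref{lem:move}. But $X_1\cap(X_3-q)=\{p\}$, contrary to Lemma~\ref{lem:corner}.

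So we may assume that $p\in X_3$ and $q\in Y_3$. Write $X_i\cap Y_3=\{q,s_i\}$ for $i\in\{1,2\}$, and let $D=X_3\cup\{v,q,s_1,s_2\}$. The spaces $L(X_3+v)$, $W_1$, and $W_2$ lie in $L(D)$. Their sum is direct, because evaluation at $s_i$ is injective on $W_i$ and zero on the other two. Hence
\[
\dim L(D)\geq(|X_3|-2)+2+2=|D|-2,
\]
that is, $\rho(D)\leq 2$. As $G$ is $3$-rank-connected, $|V-D|\leq 2$, and so $|Y_3|\leq 5$. By symmetry $|X_3|\leq 5$. Therefore $|V|\leq 11$, a contradiction.
\end{proof}

\section{Treating internally $3$-rank-connected graphs}\label{sec:internal}

In this section $G$ is internally $3$-rank-connected and has a triangle $T=\{t_1,t_2,t_3\}$. Indices are read modulo $3$. Let $\bw$ be the nonzero vector in $L(T)$, and fix $\alpha_i\in K-\{0,\bw(t_i)\}$ for each $i$. We show that one of the three pairs $(t_i,\alpha_i)$ has no obstruction. This corresponds to~\cite[Proposition 5.8]{LeeOum}, and as in that proof we bound $|V|$ by intersecting three obstructions.

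\begin{lemma}\label{lem:tri}
Distinct triangles share at most one vertex. Every obstruction for $(t_i,\alpha_i)$ is a $2$-obstruction and has $t_{i+1}$ and $t_{i+2}$ on different sides.
\end{lemma}
\begin{proof}
If distinct triangles share two vertices, then their union $Z$ has $|Z|=4$ and $\dim L(Z)\geq 2$. So $\rho(Z)\leq 2$, which is impossible.

Let $(X,Y)$ be an obstruction for $(t_i,\alpha_i)$. By Lemma~\ref{lem:obs}, $\bw(t_i)$ lies in neither $\sigma_{t_i}(X)$ nor $\sigma_{t_i}(Y)$, so neither side contains both $t_{i+1}$ and $t_{i+2}$. If $(X,Y)$ is a $1$-obstruction with $|X|\leq|Y|$, then $\rho(X+t_i)=2$ and $|Y|\geq 4$. Then $X+t_i$ is a triangle with exactly two vertices in $T$, a contradiction.
\end{proof}

Let $U=V-T$. A \emph{bad triple} consists of partitions $(P_i,Q_i)$ of $U$, for $i=1,2,3$, such that $(P_i+t_{i+1},Q_i+t_{i+2})$ is a $2$-obstruction for $(t_i,\alpha_i)$. By Lemma~\ref{lem:move}, if one of $P_i$ and $Q_i$ absorbs a vertex of the other, then moving that vertex gives another bad triple. For $Z\subseteq U$, write $\sigma(Z)=\sigma_T(Z)$ and $f(Z)=\rho(Z\cup T)=\rho(U-Z)$. Then $\sigma(Z)$ contains $\bw$, viewed as a vector in $K^T$, and~\eqref{eq:sigma} reads
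\begin{equation}\label{eq:f}
\rho(Z)=f(Z)-3+\dim\sigma(Z).
\end{equation}

\begin{lemma}\label{lem:spaces}
In a bad triple, $f(P_i)=f(Q_i)=\dim\sigma(P_i)=\dim\sigma(Q_i)=3$ for all $i$. For $i\neq j$,
\[
\dim(\sigma(P_i)\cap\sigma(P_j))=\dim(\sigma(Q_i)\cap\sigma(Q_j))=1\quad\text{and}\quad\dim(\sigma(P_i)\cap\sigma(Q_j))=2.
\]
\end{lemma}
\begin{proof}
Let $\bw_j\in K^T$ agree with $\bw$ at $t_j$ and vanish elsewhere. Let $\ba_j\in K^T$ vanish at $t_j$ and have value $\alpha_\ell$ at $t_\ell$ for $\ell\neq j$.

Put $W=L(P_i+t_{i+1}+t_i)$. Every vector in $W$ vanishes at $t_{i+2}$, has value $0$ or $\alpha_i$ at $t_i$, and is orthogonal to $\bw$. So its restriction to $T$ is one of $0$, $\bw_{i+1}$, $\ba_{i+2}$, and $\bw_{i+1}+\ba_{i+2}$. All four occur, by Lemma~\ref{lem:onto} with $x=t_{i+1}$, which applies by Lemma~\ref{lem:tri}. The same argument for the other side gives $\bw_{i+2}\in\sigma(Q_i)$. By orthogonality, every vector in $L(P_i\cup T)$ therefore has value $0$ or $\bw(t_{i+2})$ at $t_{i+2}$. Hence $L(P_i\cup T)=W\oplus\{0,\bw\}$, and $f(P_i)=\rho(P_i+t_{i+1}+t_i)=3$ by~\eqref{eq:dim}. Treating $Q_i$ in the same way, we obtain $f(Q_i)=3$ and
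\[
\sigma(P_i)=\spn\{\bw,\bw_{i+1},\ba_{i+2}\},\qquad\sigma(Q_i)=\spn\{\bw,\bw_{i+2},\ba_{i+1}\}.
\]
Modulo $\bw$, the vectors $\bw_1,\bw_2,\bw_3$ are the nonzero elements of a $2$-dimensional space, the vectors $\ba_1,\ba_2,\ba_3$ are the nonzero elements of another, and these spaces meet only in $0$. So the dimension of each intersection is the number of generators that the two lists above have in common.
\end{proof}

From now on we use only Lemma~\ref{lem:spaces} and the rule for moving vertices. Both are invariant under permuting the indices, and under exchanging $P_i$ with $Q_i$ for all $i$ at once.

\begin{lemma}\label{lem:cells}
Every bad triple has the following properties, where $i\neq j$.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{it:small} $f(P_i\cap Q_j)\leq 3$ or $f(P_j\cap Q_i)\leq 3$.
\item\label{it:pair} Each of $P_i\cap P_j$ and $Q_i\cap Q_j$ has size $2$ or is a triangle.
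\item\label{it:center} $P_1\cap P_2\cap P_3\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:small} The space $\sigma(P_i)+\sigma(Q_j)$ has dimension $4$. So Lemma~\ref{lem:ineq} gives
\[
f(P_i\cap Q_j)+f(Q_i\cap P_j)\leq 3+3+4-3=7.
\]

\ref{it:pair} Suppose that $|P_i\cap P_j|\leq 1$. By~\ref{it:small} we may assume that $Z=P_i\cap Q_j$ has $f(Z)\leq 3$. Either $Z=P_i$, or $Z=P_i-p$ for some $p\in P_i$. In the second case $\rho(Q_i+p)=f(Z)\leq f(P_i)=\rho(Q_i)$, so $p$ can be moved to $Q_i$. In both cases $Z$ takes the place of $P_i$ in some bad triple, and thus $\dim\sigma(Z)=3$. This contradicts $\sigma(Z)\subseteq\sigma(P_i)\cap\sigma(Q_j)$.

Hence $P_i\cap P_j$, and likewise $Q_i\cap Q_j$, has size at least $2$ and therefore cut-rank at least $2$. For both sets $\sigma$ has dimension $1$, and $\sigma(P_i)+\sigma(P_j)$ has dimension $5$. By~\eqref{eq:f} and Lemma~\ref{lem:ineq},
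\[
\rho(P_i\cap P_j)+\rho(Q_i\cap Q_j)=f(P_i\cap P_j)+f(Q_i\cap Q_j)-4\leq(3+3+5-3)-4=4.
\]
So both sets have cut-rank $2$. Their complements in $V$ have size at least $5$, so both have size at most~$3$.

\ref{it:center} By~\ref{it:small} we may assume that $Z=P_1\cap Q_2$ has $f(Z)\leq 3$. As $\dim\sigma(Z)\leq 2$, we get $\rho(Z)\leq 2$ from~\eqref{eq:f}. Since $Z$ avoids $T\cup Q_1$, it follows that $|Z|\leq 3$. Suppose that $P_1\cap P_2\cap P_3=\emptyset$. Then $P_1\cap P_3\subseteq Z$, so $Z$ has at least two vertices in $P_3$ by~\ref{it:pair}. If $Z$ has a vertex in $Q_3$, then $Z$ is a triangle and we can move that vertex to $P_3$. So $Z\subseteq P_1\cap P_3$ in some bad triple, and thus $\dim\sigma(Z)=1$. Now~\eqref{eq:f} gives $\rho(Z)\leq 1$, although $|Z|\geq 2$ and $G$ is prime.
\end{proof}

\begin{proposition}\label{prop:internal}
For some $i\in\{1,2,3\}$, the graph $G_{t_i,\alpha_i}$ is sequentially $3$-rank-connected.
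\end{proposition}
\begin{proof}
Otherwise there is a bad triple by Lemma~\ref{lem:tri}. Let $I=P_1\cap P_2\cap P_3$, and let $M$ be the union of the three sets $P_i\cap P_j$ with $i<j$. We claim that $|M|\leq 4$. By Lemma~\ref{lem:cells}, $I$ is nonempty, and each $P_i\cap P_j$ has size $2$ or is a triangle.

If $|I|\geq 2$, then at most one triangle contains $I$ by Lemma~\ref{lem:tri}, and so $|M|\leq 3$. Now let $I=\{p\}$. If $P_1\cap P_2$, say, were a triangle, then its other two vertices would be in $Q_3$. Moving $p$ to $Q_3$ would give a bad triple that violates Lemma~\ref{lem:cells}\ref{it:center}. So each $P_i\cap P_j$ consists of $p$ and one more vertex, and $|M|\leq 4$, as claimed.

The set $U-M$ is the union of the three sets $Q_i\cap Q_j$ with $i<j$, so $|U-M|\leq 4$ by symmetry. Therefore $|V|\leq 3+4+4=11$, a contradiction.
\end{proof}

\section{Completing the proof}\label{sec:final}

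We no longer assume that $G$ is internally $3$-rank-connected. The remaining case is settled by applying the first half of the proof of Proposition~\ref{prop:3rank} to $1$-obstructions.

\begin{proposition}\label{prop:absorb}
If a triangle $T$ absorbs a vertex $v$, then there is $\alpha\in K-\{0\}$ such that $G_{v,\alpha}$ is sequentially $3$-rank-connected.
\end{proposition}
\begin{proof}
As $G$ is prime, $\rho(T+v)=\rho(T)=2$. So we can name the nonzero elements of $K$ as $\alpha_1,\alpha_2,\alpha_3$ with $\sigma_v(T)=\{0,\alpha_3\}$. By Lemma~\ref{lem:minor}, the sets $T$ and $V-(T+v)$ form a $1$-obstruction $(X_3,Y_3)$ for $(v,\alpha_3)$. Both of its sides have size at least $3$.

Suppose that $(v,\alpha_i)$ has an obstruction $(X_i,Y_i)$ for each $i\in\{1,2\}$. We may assume that $X_i$ contains two vertices of $T$. If $(X_i,Y_i)$ is a $2$-obstruction, then by Lemma~\ref{lem:move} we may assume that $T\subseteq X_i$. But then $\alpha_3\in\sigma_v(X_i)$, contrary to Lemma~\ref{lem:obs}. So both are $1$-obstructions.

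We apply Lemma~\ref{lem:corner} to each two of the three obstructions. After renaming sides, we have $|X_1|=|X_2|=2$, the set $X_1\cap X_2$ consists of a single vertex $p\in X_3$, and the other vertices of $X_1\cup X_2$ are in $Y_3$. Choose $\bu_1\in L(X_1+v)$, $\bu_2\in L(X_2+v)$, and $\bu_3\in L(Y_3+v)$ with $\bu_i(v)=\alpha_i$. By orthogonality, $\bu_1(p)\neq\bu_2(p)$. So $\bu_1+\bu_2+\bu_3$ lies in $L(Y_3+p)$ and is nonzero at $p$. Since $|X_3|\geq 3$, Lemma~\ref{lem:move} shows that $(X_3-p,Y_3+p)$ is a $1$-obstruction for $(v,\alpha_3)$. But $X_1\cap(X_3-p)=\emptyset$, contrary to Lemma~\ref{lem:corner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $G$ has a sequential set of size at least $4$. Then the first three vertices of a suitable ordering form a triangle that absorbs the fourth, and Proposition~\ref{prop:absorb} applies. Otherwise every partition $(X,Y)$ of $V$ with $\rho(X)\leq 2$ has a side of size at most $3$, so $G$ is internally $3$-rank-connected. If $G$ has a triangle, then Proposition~\ref{prop:internal} applies. If not, then $G$ is $3$-rank-connected and Proposition~\ref{prop:3rank} applies.
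\end{proof}

\end{document}
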